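\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\gin}{\mathrel{\tilde\in}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\ACA}{$\mathbf{ACA_0}$}
\newcommand{\ACAp}{$\mathbf{ACA_0^+}$}
\newcommand{\ATR}{$\mathbf{ATR_0}$}
\newcommand{\Sigmati}{$\mathbf{\Sigma^1_1}$-$\mathbf{TI_0}$}

\title{Hindman's Theorem: The Ultrafilter Argument without Transfinite Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Towsner proved, in second order arithmetic, that a countably coded closed semigroup of ultrafilters can be refined so as to decide any given set. We give a short proof of this theorem and of its iterated form. The proof rests on a greedy construction and a recursion along the natural numbers, and it takes place in \ACAp.
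\end{abstract}

\section{Introduction}

Hindman's Theorem \cite{hindman74} says that every finite coloring of the natural numbers is constant on the non-empty finite sums of some infinite set. The Galvin-Glazer proof (see \cite{comfort77}) obtains it from an idempotent ultrafilter, which Ellis's argument \cite{ellis69} supplies by means of Zorn's Lemma. Towsner \cite{towsner11} found a countable substitute for this ultrafilter. He coded closed semigroups of ultrafilters by sequences of sets, and showed that every such code can be extended to one deciding a given set, or even a given sequence of sets. His proof, in the system \Sigmati, uses two nested transfinite inductions along Kleene-Brouwer orderings, and a third for the iterated form.

One can also reach such extension theorems by first proving the Iterated Hindman's Theorem combinatorially. Blass, Hirst, and Simpson \cite{blass87} proved that theorem in \ACAp, and Hirst \cite{hirst04}, Kreuzer \cite{kreuzer}, and Montalb\'an and Shore \cite{montalban18} relate it to approximations of idempotent ultrafilters. The simplest combinatorial proof we know at about this logical strength is Towsner's later one \cite{towsner12}, on which the recent work of Liu and Patey \cite{liu26} is also based. It passes to finite unions, constructs ``half-matches'' by a pigeonhole argument, and then runs two infinite refinements of colorings, each ending in K\"onig's Lemma, with an induction on the number of colors between them. Baumgartner's proof \cite{baumgartner74} is also short, but its formalization in \cite{blass87} uses a much stronger system. Both of these proofs treat a single coloring, so further steps are needed to get the extension theorems.

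Here we prove the extension theorems directly, from three short lemmata and without assuming any partition theorem. There are no trees, well-orderings, or auxiliary colorings, and the iterated form needs no additional argument. The proof goes through in \ACAp, which is weaker than \ATR{} and so than \Sigmati. In view of the work just cited, we claim no novelty for this bound; our contribution is the proof.

Several of its ingredients are borrowed. The outline is Ellis's, in the language of filters used by Papazyan \cite{papazyan89} and by Di Nasso and Tachtsis \cite{dinasso18}; our family $U\cup p^*$ is the countable version of the filter $\mathcal{F}(\mathcal{V},\mathcal{V})$ of \cite{dinasso18}. Ultrafilters on countable translation algebras come from \cite{hirst04,kreuzer}. Lemma \ref{recurrence} is an analog, relative to a semigroup, of the greedy construction of minimal subsystems in \ACA{} given by Day \cite{day} and adapted to located words in \cite{bompard}. Lemma \ref{return} plays the part of the ``full-match'' lemma of \cite{towsner12}.

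\section{General Definitions}

We take $0\in\N$. A \emph{family} is a sequence $U=\{U_i\mid i\in\N\}$ of subsets of $\N$. We use set notation for families, and say $V$ \emph{extends} $U$ if every term of $U$ is a term of $V$. Apart from the notation $X^U$, the following definitions are those of \cite{towsner11}.

\begin{definition}
Let $U$ be a family and $X\subseteq\N$.
\begin{itemize}
\item $X-n:=\{m\mid m+n\in X\}$, and $U_F:=\bigcap_{i\in F}U_i$ for finite $F$.
\item $U$ \emph{satisfies fip} if every $U_F$ is infinite.
\item $X\gin U$ means that $X$ contains some $U_F$.
\item $X^U:=\{n\mid X-n\gin U\}$.
\item $U$ is a \emph{semigroup} if it satisfies fip and $X^U\gin U$ for every $X\in U$.
\end{itemize}
\end{definition}

The set $X^U$ is increasing in both $X$ and $U$, and directly from the definition,
\begin{equation}\label{identities}
(X\cap Y)^U=X^U\cap Y^U,\qquad X^U-n=(X-n)^U.
\end{equation}
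In particular, if $U$ is a semigroup then $X^U\gin U$ for every $X\gin U$.

The result to be proved is:

\begin{theorem}[\ACAp]\label{main}
Given a semigroup $U$ and a set $A$, some semigroup extending $U$ contains $A$ or $A^c$.
\end{theorem}

We will only need ultrafilters on a countable collection of sets. A \emph{translation algebra} is a family which contains the finite sets and is closed under Boolean operations and the maps $D\mapsto D-n$. Every family lies in one: list the Boolean combinations of finite sets and translates of its members.

\begin{definition}
Fix a translation algebra $\Alg=\{C_k\mid k\in\N\}$.
\begin{itemize}
\item An \emph{ultrafilter} is a subfamily $p$ of $\Alg$ which satisfies fip and contains $D$ or $D^c$ for each $D\in\Alg$.
\item $p$ is \emph{compatible} with a family $U$ if $U\cup p$ satisfies fip.
\item $p^*:=\{D^p\mid D\in p\}$.
\end{itemize}
\end{definition}

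If $p$ is compatible with $U$, then $p$ contains every $D\in\Alg$ with $D\gin U\cup p$, since it cannot contain $D^c$. Similarly, an ultrafilter contains the cofinite sets and is closed under finite intersections, and $D^p=\{n\mid D-n\in p\}$ for $D\in\Alg$. The sets $D^p$ need not belong to $\Alg$.

By (\ref{identities}), $p^*$ is closed under finite intersections. Also, if $n\in D^p$ then $D^p-n=(D-n)^p\in p^*$. Therefore
\begin{equation}\label{star}
\text{if $V$ extends $p^*$ and $E\in p^*$, then $E\subseteq E^V$, and so $E^V\gin V$.}
\end{equation}

For subsystems of second order arithmetic, see \cite{simpson}. Satisfying fip and being a semigroup are arithmetical properties. We call a construction \emph{arithmetical} if a single arithmetical formula defines its output from its input. The system \ACAp{} is \ACA{} together with the existence of $\omega$-jumps; equivalently, it allows arithmetical constructions to be iterated along $\N$.

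\section{Hindman's Theorem}

For motivation, think of $U$ as coding a closed semigroup $K$ of ultrafilters on $\N$, where $D\in q+p$ means $D^p\in q$. Then $U\cup p^*$ describes the stabilizer $\{q\in K\mid q+p=p\}$, as far as $\Alg$ can see it. Ellis's argument shrinks $K$ until these stabilizers are non-empty, and then passes to a stabilizer.

We accomplish the first step by one greedy pass through a countable list. We take the second step at most once for each $C\in\Alg$, and only if some remaining $p$ has $C\in p$ and $C\cap C^p=\emptyset$. The stabilizer of such a $p$ avoids $C$ altogether, so $C$ never needs attention again.

We begin with the greedy construction. The algebra $\Alg$ stays fixed in the three lemmata.

\begin{lemma}[\ACA]\label{greedy}
Let $U$ satisfy fip.
\begin{enumerate}
\item For any sequence of families $H_0,H_1,\ldots$, there is a set $I$ such that $V:=U\cup\bigcup_{i\in I}H_i$ satisfies fip, while $V\cup H_i$ does not for any $i\notin I$.
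\item Some ultrafilter is compatible with $U$.
\end{enumerate}
Both constructions are arithmetical.
\end{lemma}
\begin{proof}
Consider the $H_i$ in order, and add each one if doing so preserves fip. Any finite part of $V$ is present at a finite stage, so $V$ satisfies fip, and a rejected $H_i$ already violates fip with a subfamily of $V$. The set $I$ is computable from the arithmetical set of finite $G$ such that $U\cup\bigcup_{i\in G}H_i$ satisfies fip.

For the second part, take $H_i:=\{C_i\}$ and $p:=\{C_i\mid i\in I\}$. If both $D$ and $D^c$ were rejected, some $W\gin U\cup p$ would have finite intersection with both, and would be finite.
\end{proof}

The next lemma makes all the stabilizers non-empty at once.

\begin{lemma}[\ACA]\label{recurrence}
Every semigroup $U$ extends to a semigroup $V$ such that $U\cup p^*$ satisfies fip for every ultrafilter $p$ compatible with $V$. The construction is arithmetical.
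\end{lemma}
\begin{proof}
Obtain $V$ by applying Lemma \ref{greedy} to the countably many families
\[H(D,X):=\{D-n\mid n\in X^U\},\]
where $D\in\Alg$ and $X$ is one of the sets $U_F$. Since $0\in X^U$, we have $D\in H(D,X)$.

To see that $V$ is a semigroup, we need only consider the new sets. If $H(D,X)$ was added and $n\in X^U$, then $D-(n+m)\in V$ for every $m\in X^U-n$. Hence
\[(D-n)^V\supseteq X^U-n=(X-n)^U\gin U.\]

Now let $p$ be compatible with $V$, let $D\in p$, and let $X=U_F$. We must show that $X\cap D^p$ is infinite. The family $H(D^c,X)$ contains $D^c$, so it was rejected. Thus there are $W\gin V$ and a finite $B\subseteq X^U$ such that $W\cap\bigcap_{b\in B}(D^c-b)$ is finite.

The set $W^V\cap\bigcap_{b\in B}(X-b)$ is $\gin V$, hence infinite. For any $m$ in it, we have $W-m\gin V$, and
\[(W-m)\cap\bigcap_{b\in B}\bigl(D^c-(b+m)\bigr)\]
is finite. By compatibility, $D^c-(b+m)\notin p$ for some $b\in B$, so $b+m\in D^p$. Also $b+m\in X$, by the choice of $m$. As $m$ can be arbitrarily large, $X\cap D^p$ is infinite.
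\end{proof}

\begin{lemma}[\ACA]\label{return}
For every semigroup $U$ and every $C\in\Alg$, there is a semigroup $V$ extending $U$ such that
\[V\cup\{C\}\cup\{C^c-n\mid n\in C\}\]
does not satisfy fip. The construction is arithmetical.
\end{lemma}
\begin{proof}
Let $V'$ be given by Lemma \ref{recurrence}. If $V'\cup\{C\}\cup\{C^c-n\mid n\in C\}$ does not satisfy fip, take $V:=V'$.

Otherwise, Lemma \ref{greedy} gives an ultrafilter $p$ compatible with this family. Then $C\in p$ and $C\cap C^p=\emptyset$. Take $V:=U\cup p^*$. This satisfies fip by the choice of $V'$, so it is a semigroup by (\ref{star}). It contains $C^p$, so even $V\cup\{C\}$ does not satisfy fip.

The case distinction is arithmetical, as is the construction in each case.
\end{proof}

It remains to treat the members of $\Alg$ one after another.

\begin{theorem}[\ACAp]\label{idempotent}
Let $U$ be a semigroup contained in a translation algebra $\Alg$. There is an ultrafilter $p$ on $\Alg$, extending $U$, such that $p\cup p^*$ is a semigroup.
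\end{theorem}
\begin{proof}
Set $V_0:=U$, and obtain $V_{k+1}$ by applying the construction of Lemma \ref{return} to $V_k$ and $C_k$. This sequence of families exists in \ACAp, and by arithmetical induction it is an increasing sequence of semigroups. Its union satisfies fip, so there is an ultrafilter $p$ compatible with the union. Since $U\subseteq\Alg$, $p$ extends $U$.

If $C=C_k\in p$ then, by the choice of $V_{k+1}$, there is an $n\in C$ with $C^c-n\notin p$. That is,
\[C\cap C^p\neq\emptyset\quad\text{for every }C\in p.\]
Given $D,E\in p$ and $l\in\N$, apply this to $C:=(D\cap E)\setminus[0,l]$ to find an element of $D\cap E^p$ above $l$. So $V:=p\cup p^*$ satisfies fip.

For $D\in p$ we have $D^V\supseteq D^p\in V$, and the members of $p^*$ are covered by (\ref{star}). Therefore $V$ is a semigroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{idempotent} to a translation algebra containing $A$ and the members of $U$. The semigroup $p\cup p^*$ extends $U$, and $p$ contains $A$ or $A^c$.
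\end{proof}

The property displayed in the proof of Theorem \ref{idempotent} is essentially the almost downward translation invariance of \cite{hirst04}. Hindman's Theorem follows from it by the usual Galvin-Glazer recursion, which we give in iterated form below.

\section{Iterated Hindman's Theorem}

Since a translation algebra can be chosen to contain any sequence of sets, we have already proved the iterated extension theorem of \cite{towsner11}.

\begin{theorem}[\ACAp]
Given a semigroup $U$ and sets $A_0,A_1,\ldots$, some semigroup extending $U$ contains $A_i$ or $A_i^c$ for every $i$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{idempotent} to a translation algebra containing all the $A_i$ and the members of $U$.
\end{proof}

We finish by recovering Towsner's version in terms of finite sums. Write $FS(S)$ for the set of sums of finite subsets of $S$, including the empty sum, and $NS(S):=FS(S)\setminus\{0\}$.

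\begin{theorem}[\ACAp]\label{sums}
Given a semigroup $U$ and sets $A_0,A_1,\ldots$, there are an infinite set $S=\{s_0<s_1<\cdots\}$ of positive integers and sets $B_i\in\{A_i,A_i^c\}$ such that $NS(\{s_j\mid j\geq i\})\subseteq B_i$ for every $i$, and
\[U\cup\{FS(S)-n\mid n\in FS(S)\}\]
satisfies fip.
\end{theorem}
\begin{proof}
Take $p$ as in the preceding proof, and let $B_i$ be whichever of $A_i,A_i^c$ is in $p$. We define decreasing sets $D_i\in p$ along with the $s_i$. Put $D_0:=B_0\cap U_0$. Given $D_i$, the set $D_i\cap D_i^p$ is infinite; let $s_i$ be its least positive element above all earlier $s_j$, and put
\[D_{i+1}:=D_i\cap(D_i-s_i)\cap B_{i+1}\cap U_{i+1}\in p.\]
This is a recursion on indices of members of $\Alg$, so it can be carried out in \ACA.

We have $s_i\in D_i$ and $s_i+D_{i+1}\subseteq D_i$. By induction on the number of summands, every sum of distinct elements of $S$ with least summand $s_i$ lies in $D_i$. Hence $NS(\{s_j\mid j\geq i\})\subseteq D_i\subseteq B_i$.

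Finally, if $F$ and $Z\subseteq FS(S)$ are finite, then every sufficiently large $s_j$ lies in $U_F$ and satisfies $s_j+n\in FS(S)$ for all $n\in Z$. This gives fip.
\end{proof}

For Hindman's Theorem itself, let $A_0,\ldots,A_r$ be the color classes, let the remaining $A_i$ be empty, and apply Theorem \ref{sums} to the semigroup $U=\{\N\}$. If $A_i$ is the class containing $s_r$, then $B_i=A_i$, so $NS(\{s_j\mid j\geq i\})\subseteq A_i$.

\end{document}
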